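\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemde}{Lemma-Definition}
\newtheorem*{coro}{Corollary}
\newtheorem*{theore}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\fun}{C^{\infty}}
\newcommand{\funn}{\mathbf{C}^{\infty}}
\newcommand{\pfunn}{\boldsymbol{\Pi}\mathbf{C}^{\infty}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\p}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\itt}{{\tilde\imath}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lsch}{[\![}
\newcommand{\rsch}{]\!]}

\title[Nonlinear pullbacks and the Poincar\'e--Cartan form]{Nonlinear pullbacks, $L_{\infty}$-morphisms and the Poincar\'e--Cartan form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

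\begin{abstract}
Voronov proved that the nonlinear pullback by a thick morphism of supermanifolds intertwines the Hamilton--Jacobi vector fields of any two related Hamiltonians, and so gives $L_{\infty}$-morphisms of homotopy Schouten algebras. We obtain this theorem by adding two equations between $1$-forms. One is the Hamilton--Jacobi equation written with the Poincar\'e--Cartan form; the other is the equation of the thick morphism itself. No formula for the derivative of the pullback is used, and there are no signs to track. The same argument covers odd functions (the homotopy Poisson case) and gives the converse.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a short proof of the main theorem of Voronov's work~\cite{V17} on nonlinear pullbacks of functions.

The theorem concerns a formal canonical relation $\Phi\subset T^*M_1\times(-T^*M_2)$ with a generating function $S(x,q)$, now called a \emph{thick morphism} from $M_1$ to $M_2$. Such a relation takes an even function $g$ on $M_2$ to the function $f=\Phi^*[g]$ on $M_1$ given by
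\begin{equation*}
    f(x)=g(y)+S(x,q)-y^iq_i\,,
\end{equation*}
where $y$ and $q$ are implicit functions of $x$ and $g$. A Hamiltonian $H$ on $T^*M$ defines the vector field $\X_H[f]=H(x,\p f/\p x)$ on the space of even functions on $M$. The theorem~\cite[Theorem~6]{V17} says that \emph{if $H_1=H_2$ on $\Phi$, then $\Phi^*$ carries $\X_{H_2}$ to $\X_{H_1}$}. When the Hamiltonians define homotopy Schouten structures, this means that $\Phi^*$ is an $L_{\infty}$-morphism.

What has to be overcome is the implicit dependence of $y$ and $q$ on $g$ and $x$. The proof in~\cite{V17} does it by two separate calculations. The first perturbs $g$, $y$ and $q$ to find the derivative of $\Phi^*$ (Theorem~2 there). The second finds $\p f/\p x$ by the chain rule. In each, the terms containing the variations of $y$ and $q$ are written out and shown to cancel. The later accounts known to us quote the theorem or work with the same variation formula~\cite{V18,V19,Kh}.

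We make neither calculation. Instead we keep time as a coordinate. If $\theta_1$ and $\theta_2$ are the Liouville forms, the Hamilton--Jacobi equation for $g$ says that $dg=\theta_2+dt\,H_2$. The function $\sigma=S-y^iq_i$ satisfies $d\sigma=\theta_1-\theta_2$ on $\Phi$. Since $f=g+\sigma$ and $H_1=H_2$, we get
\begin{equation*}
    \boxed{\quad df=(\theta_2+dt\,H_2)+(\theta_1-\theta_2)=\theta_1+dt\,H_1\,,\quad\vphantom{\Big|}}
\end{equation*}
which is the Hamilton--Jacobi equation for $f$. This is the whole proof. Section~\ref{sec.constr} supplies the definitions, and Section~\ref{sec.hj} writes the argument out for Hamiltonians of either parity and adds the converse. The $L_{\infty}$-morphisms are obtained in Section~\ref{sec.appl}. As the argument does not see parities, it also proves the version for odd functions, which is stated in~\cite{V17} without proof; see the Appendix.

The tools are classical. Writing the Hamilton--Jacobi equation by means of the Poincar\'e--Cartan form is standard in mechanics~\cite{Cartan}, \cite[\S\S44--47]{Arnold}. So is the rule that primitives of Liouville forms add when exact canonical relations are composed~\cite[Chapter~4]{GS}. The closest earlier argument is in~\cite{V17} itself, where this rule, without time, is used to show that the graph of $df$ is the composition of $\Phi$ with the graph of $dg$. The invariant function $\sigma$ is singled out, up to sign, in~\cite[\S1]{V18}. Khudaverdian~\cite{Kh} points out that the expression for $f$ is stationary in $y$ and $q$, which explains the cancellations mentioned above. Khudaverdian and Voronov~\cite[\S2]{KV} use the Poincar\'e--Cartan form to identify the generating function of a one-parameter group of thick diffeomorphisms with a classical action. They also state a formula for the derivative of a time-dependent pullback. Our contribution is the observation that the addition rule, once time is included, already is the main theorem of~\cite{V17}.

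\section{Construction of the pullback}\label{sec.constr}

Let $M_1$ and $M_2$ be supermanifolds with local coordinates $x^a$ and $y^i$, and let $p_a$ and $q_i$ be the conjugate momenta. A tilde denotes parity. All derivatives are left derivatives, and we write $du=dz^A\,\p u/\p z^A$. The Liouville forms are
\begin{equation*}
    \theta_1=dx^a\,p_a\,,\qquad \theta_2=dy^i\,q_i\,.
\end{equation*}

A \emph{thick morphism} is a formal relation $\Phi\subset T^*M_1\times(-T^*M_2)$ together with an even function $\sigma$ on it, of the following local form. The variables $x^a,q_i$ are coordinates on $\Phi$, the $q_i$ being formal, and
\begin{equation}\label{eq.phi}
    p_a=\der{S}{x^a}\,,\qquad y^i=(-1)^{\itt}\der{S}{q_i}\,,\qquad \sigma=S-y^iq_i
\end{equation}
for an even power series $S(x,q)=S_0(x)+\f^i(x)q_i+\ldots$ with smooth coefficients. Its linear term defines an ordinary map $\f\colon M_1\to M_2$. These are exactly the relations of~\cite{V17}: the transformation law $S'=S-y^iq_i+y^{i'}q_{i'}$ obeyed there by generating functions says that $\sigma$ is the same in all charts.

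The partial derivatives of $S(x,q)-y^iq_i$ in $x^a$, $y^i$ and $q_i$ are equal on $\Phi$ to $p_a$, $-q_i$ and $0$. So the equations of $\Phi$ give
\begin{equation}\label{eq.sigma}
    d\sigma=\theta_1-\theta_2\quad\text{on }\Phi\,.
\end{equation}

The pullback is a formal mapping between the spaces $\funn(M)$ of even functions, and we handle formal mappings in the usual way. Functions are allowed to be power series in finitely many auxiliary parameters $\lambda$, even or odd. Smooth functions are applied to such series by Taylor's formula. Let $\m$ be the ideal generated by the parameters, and call $g$ \emph{small} if $g\in\m$. An identity between formal series in $g$ is the same thing as an identity for all small $g$: its $r$-linear part is the coefficient of $\lambda^1\cdots\lambda^r$ for $g=\lambda^1g_1+\ldots+\lambda^rg_r$. A \emph{section} of $\Phi\to M_1$ is given locally by functions $q_i(x)\in\m$ of the appropriate parities.

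\begin{lemde}
For every small even function $g$ on $M_2$ there is a unique section $\gamma_g\colon M_1\to\Phi$ along which
\begin{equation}\label{eq.q}
    q_i=\der{g}{y^i}(y)\,.
\end{equation}
The \textbf{pullback} of $g$ is the function $\Phi^*[g]=\gamma_g^*\bigl(g(y)+\sigma\bigr)$.
\end{lemde}

\begin{proof}
In a chart, \eqref{eq.q} is the equation $q=(\p g/\p y)(y(x,q))$. As $g$ is small, the right-hand side lies in $\m$, and changing $q$ by an element of $\m^k$ changes it by an element of $\m^{k+1}$. So there is exactly one solution, found order by order. Condition~\eqref{eq.q} does not depend on coordinates, hence the local solutions glue.
\end{proof}

By~\eqref{eq.phi}, this is the pullback defined in~\cite{V17}. By uniqueness, it commutes with setting any of the parameters to zero.

\begin{example}
If $S=\f^i(x)q_i$, then $y=\f(x)$ and $\sigma=0$, so $\Phi^*[g]=g\circ\f$.
\end{example}

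\section{Hamilton--Jacobi vector fields and the Poincar\'e--Cartan form}\label{sec.hj}

Let $H\in\fun(T^*M)$ be even or odd, and let $t$ be a formal variable of the same parity. The \emph{Hamilton--Jacobi vector field} $\X_H$ on $\funn(M)$ is the infinitesimal shift
\begin{equation*}
    f\mapsto f+t\,\X_H[f] \pmod{t^2}\,,\qquad \X_H[f]=H\Bigl(x,\der{f}{x}\Bigr)\,.
\end{equation*}
Two vector fields are \emph{related} by a mapping if it intertwines their shifts. Hamiltonians $H_1\in\fun(T^*M_1)$ and $H_2\in\fun(T^*M_2)$ of the same parity are \emph{$\Phi$-related} if $H_1(x,p)=H_2(y,q)$ on $\Phi$.

\begin{theorem}[Voronov]\label{thm.main}
If $H_1$ and $H_2$ are $\Phi$-related, then $\X_{H_2}$ and $\X_{H_1}$ are $\Phi^*$-related. That is, for every small even $g$ and for $f=\Phi^*[g]$,
\begin{equation*}
    \Phi^*\bigl[g+t\,\X_{H_2}[g]\bigr]=f+t\,\X_{H_1}[f] \pmod{t^2}\,.
\end{equation*}
\end{theorem}

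\begin{proof}
Put $g_t=g+t\,\X_{H_2}[g]$. It is small when $t$ is counted among the parameters, so $f_t=\Phi^*[g_t]$ is defined. Pull everything back by $\gamma_{g_t}$, so that $p$, $y$, $q$ and $\sigma$ become functions of $x$ and $t$. Let $d$ be the differential in $x$ and $t$, and write $\equiv$ between $1$-forms whose coefficients of $dx^a$ and of $dt$ agree at $t=0$.

By~\eqref{eq.q}, we have $d\bigl(g_t(y)\bigr)=dy^i\,q_i+dt\,\X_{H_2}[g](y)\equiv\theta_2+dt\,H_2(y,q)$. Adding~\eqref{eq.sigma} gives
\begin{equation}\label{eq.key}
    df_t\equiv\theta_1+dt\,H_2(y,q)=dx^a\,p_a+dt\,H_1(x,p)\,.
\end{equation}
So at $t=0$ we have $\p f_t/\p x^a=p_a$ and $\p f_t/\p t=H_1(x,p)=\X_{H_1}[f]$.
\end{proof}

The hypothesis was used only in the last equality of~\eqref{eq.key}. This gives the converse.

\begin{theorem}\label{thm.conv}
If $\X_{H_2}$ and $\X_{H_1}$ are $\Phi^*$-related, then $H_1$ and $H_2$ are $\Phi$-related.
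\end{theorem}

\begin{proof}
The first half of~\eqref{eq.key} shows that $\p f/\p x=p$ and $\p f_t/\p t|_{t=0}=H_2(y,q)$ along $\gamma_g$. If the vector fields are related, it follows that $\gamma_g^*(H_1-H_2)=0$ for all small $g$. Fix a point $x_0$ of $M_1$ and choose $g$ equal to $y^i\lambda_i$ near $\f(x_0)$, where $\lambda_i$ are parameters of the same parities as $q_i$. (Such test functions are used in~\cite{V18,Kh} to recover $S$ from $\Phi^*$.) Near $x_0$ the section $\gamma_g$ is $q=\lambda$. Hence $H_1-H_2$ vanishes there as a power series in $q$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm.main} uses only equation~\eqref{eq.sigma} and the existence of the sections. It therefore applies to smooth, non-formal relations as well, whenever a smooth family of sections $\gamma_{g_t}$ exists. If $g_t$ solves the Hamilton--Jacobi equation for $H_2$ on a time interval, every $\equiv$ becomes an equality, and $f_t$ solves the equation for $H_1$ on that interval.
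\end{remark}

\section{Application to homotopy Schouten algebras}\label{sec.appl}

Normalize the canonical Poisson bracket on $T^*M$ by $(p_a,x^b)=\delta_a^b$. A \emph{homotopy Schouten structure} on $M$ is given by an odd Hamiltonian $H$ with $(H,H)=0$. Its brackets are
\begin{equation*}
    \{f_1,\ldots,f_r\}_H=\bigl(\ldots((H,f_1),f_2),\ldots,f_r\bigr)\big|_{p=0}\,,\qquad r=0,1,2,\ldots
\end{equation*}
They make $\fun(M)$ an $L_{\infty}$-algebra in the symmetric convention~\cite{V05}. (This fact only justifies the terminology; the argument does not use it.) As in~\cite{V17}, an $L_{\infty}$-algebra is encoded by the vector field $f\mapsto\sum_r\frac{1}{r!}\{f,\ldots,f\}$ on even elements, and an \emph{$L_{\infty}$-morphism} is a formal mapping that relates two such vector fields.

For an even function $f$ on $M$, the operator $F\mapsto(F,f)$ is the even derivation $(\p f/\p x^a)\,\p/\p p_a$, which generates translation of the fibers by $df$. Taylor's formula therefore gives
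\begin{equation}\label{eq.taylor}
    \sum_{r\geq 0}\frac{1}{r!}\,\{f,\ldots,f\}_H=H\Bigl(x,\der{f}{x}\Bigr)=\X_H[f]
\end{equation}
for small $f$. So the vector field that encodes the brackets is $\X_H$, and Theorems~\ref{thm.main} and~\ref{thm.conv} take the following form.

\begin{coro}
Let $H_1$ and $H_2$ define homotopy Schouten structures on $M_1$ and $M_2$. The pullback $\Phi^*\colon\funn(M_2)\to\funn(M_1)$ is an $L_{\infty}$-morphism if and only if $H_1$ and $H_2$ are $\Phi$-related. \qed
\end{coro}

\begin{remark}
As in~\cite{V17}, the constant term $\Phi^*[0]=S_0$ need not vanish. In that case $\X_{H_1}$ is expanded at $S_0$, which makes sense because $H_1$ is smooth. For $S_0=0$ one gets an $L_{\infty}$-morphism without a constant term.
\end{remark}

\section*{Appendix: the case of odd functions}

Replace $T^*M$ by $\Pi T^*M$, so that the fiber coordinates $p_a=x^*_a$ and $q_i=y^*_i$ have parities opposite to those of $x^a$ and $y^i$. Let $S$, $\sigma$ and $g$ be odd. Define an odd thick morphism $\Psi$ by~\eqref{eq.phi} with the factor $(-1)^{\itt}$ omitted. Since $y^i$ now commutes with its own conjugate $q_i$, the derivative of $S-y^iq_i$ in $q_i$ again vanishes on the relation. So~\eqref{eq.sigma} holds as before, and the Lemma-Definition gives the pullback of odd functions
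\begin{equation*}
    \Psi^*\colon\pfunn(M_2)\to\pfunn(M_1)\,.
\end{equation*}
For $H\in\fun(\Pi T^*M)$, define $\X_H$ by the same formula as before, with $t$ of the parity opposite to that of $H$.

\begin{theore}
The vector fields $\X_{H_2}$ and $\X_{H_1}$ are $\Psi^*$-related if and only if $H_1$ and $H_2$ are $\Psi$-related.
\end{theore}

\begin{proof}
The proofs of Theorems~\ref{thm.main} and~\ref{thm.conv} use only \eqref{eq.sigma}, \eqref{eq.q} and the formula $du=dz^A\,\p u/\p z^A$. They apply word for word.
\end{proof}

A \emph{homotopy Poisson structure} is given by an even $P\in\fun(\Pi T^*M)$ with $\lsch P,P\rsch=0$, where the Schouten bracket is normalized by $\lsch x^*_a,x^b\rsch=\delta_a^b$. For odd $f$, the operator $F\mapsto\lsch F,f\rsch$ is the even derivation $(\p f/\p x^a)\,\p/\p x^*_a$. So~\eqref{eq.taylor} holds for the derived brackets of $P$, and they are encoded by the vector field $\X_P$ on $\pfunn(M)$.

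\begin{coro}
For homotopy Poisson manifolds $(M_1,P_1)$ and $(M_2,P_2)$, the pullback $\Psi^*$ is an $L_{\infty}$-morphism if and only if $P_1$ and $P_2$ are $\Psi$-related. \qed
\end{coro}

\begin{thebibliography}{9}

\bibitem{Arnold}
V.~I. Arnold.
\newblock {\em Mathematical methods of classical mechanics}.
\newblock Graduate Texts in Mathematics 60, Springer, New York, second edition, 1989.

\bibitem{Cartan}
\'E.~Cartan.
\newblock {\em Le\c{c}ons sur les invariants int\'egraux}.
\newblock Hermann, Paris, 1922.

\bibitem{GS}
V.~Guillemin and S.~Sternberg.
\newblock {\em Semi-classical analysis}.
\newblock International Press, Boston, 2013.

\bibitem{Kh}
H.~M. Khudaverdian.
\newblock Non-linear homomorphisms of algebras of functions are induced by thick morphisms.
\newblock \texttt{arXiv:2006.03417}.

\bibitem{KV}
H.~M. Khudaverdian and Th.~Th. Voronov.
\newblock Thick morphisms of supermanifolds, quantum mechanics, and spinor representation.
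\newblock \texttt{arXiv:1909.00290}.

\bibitem{V05}
Th.~Th. Voronov.
\newblock Higher derived brackets and homotopy algebras.
\newblock {\em J. Pure Appl. Algebra}, 202:133--153, 2005.

\bibitem{V17}
Th.~Th. Voronov.
\newblock ``Nonlinear pullbacks'' of functions and $L_{\infty}$-morphisms for homotopy Poisson structures.
\newblock {\em J. Geom. Phys.}, 111:94--110, 2017. \texttt{arXiv:1409.6475}.

\bibitem{V18}
Th.~Th. Voronov.
\newblock Microformal geometry and homotopy algebras.
\newblock {\em Proc. Steklov Inst. Math.}, 302:88--129, 2018. \texttt{arXiv:1411.6720}.

\bibitem{V19}
Th.~Th. Voronov.
\newblock Graded geometry, $Q$-manifolds, and microformal geometry.
\newblock \texttt{arXiv:1903.02884}.

\end{thebibliography}

\end{document}
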